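# Curvature-free magnetic levitation for atom interferometry with suppressed sensitivity to the coil currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnetic levitation extends the observation time of atom interferometers, and it has been used to measure accelerations at the level of 70 micro-g. It has two limitations: the force field has a curvature imposed by Maxwell's equations, and an error of the coil current cannot be told apart from an acceleration. In this article, we show theoretically that an alternating hexapole field with an oscillating axis addresses both. For spins that follow the local field axis, the evolution over each modulation period is exactly that of a free particle in all three directions. A Michelson interferometer therefore closes for any initial position, velocity and beam direction, and its phase grows quadratically with time. For atoms on the levitated orbit, the phase is insensitive at first order to a gain error in each current source. We derive a lower bound on the remaining sensitivity that holds for all periodic harmonic levitation schemes without net focusing, and our waveform comes within 0.4% of it. For cesium and a gain error of $1.4\times10^{-6}$, the calculated curvature is $3\times10^5$ times smaller than in the existing experiment. The acceleration error falls from $1.4\times10^{-6}g$ to $1.1\times10^{-9}g$ per 10 µm of displacement from the orbit.

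## 1. Introduction

The response of a light-pulse atom interferometer to acceleration grows with the square of its duration. This has motivated atomic fountains [1] and experiments in drop towers [2] and in space [3]. In a compact apparatus, the atoms must instead be supported, and the supporting force enters the measurement.

Di Carli, Colquhoun, Kuhr and Haller [4] supported a cesium condensate with a static magnetic field gradient. With a Michelson interferometer lasting 40 ms, they bounded the residual acceleration by $70(10)\times10^{-6}g$. They also identified two obstacles to further progress. The first is a horizontal anti-trapping potential of frequency $\alpha=2\pi\times3.29$ Hz, because of which their expansion time of 1 s required an optical guide. The second is the reproducibility of the current, $1.4\times10^{-6}$, which they expected to set the final precision.

The first obstacle cannot be removed by better static coils. Sackett [5] proved that a static field of strength $B$, supporting an atom of mass $m$ with a linear Zeeman shift and magnetic moment $\mu$, produces squared trapping frequencies that obey

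$$
\Big|\sum_i\omega_i^2\Big|\ \ge\ \frac{mg^2}{2|\mu|B}. \tag{1}
$$

Recent levitation experiments still work with this residual curvature [6].

In this article, we construct a periodically modulated field that holds the atoms on a bounded orbit and has no net curvature or anharmonicity. The cancellation is exact at finite modulation frequency and uses no expansion in the size of the cloud. In this field, a common change of the currents merely displaces the levitated orbit. Since a displacement causes no net force, the leading effect of a current error disappears as well. The compensated acceleration is then fixed by a length and a frequency.

Other schemes support the atoms with light. Optical lattices reach coherence times of about one minute [7], and Floquet-Bloch interferometers can be made insensitive to the lattice depth at first order [8]. In both cases the atoms are confined by the light. Sequences of light pulses suspend atoms by many photon recoils [9,10]. A scanned laser beam compensates gravity with an approximately linear potential, whose force is proportional to the laser power [11]. To our knowledge, no earlier levitation scheme combines exactly free three-dimensional evolution with first-order insensitivity to the strength of the supporting field.

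Our construction uses several established ideas: the hexapole as a harmonic lens [12], dynamic traps for ions and atoms [13,14], the mapping of a driven oscillator onto a free particle [15,16], and the design of a potential from a prescribed scaling function [17]. What we add is the levitating field, its insensitivity to the currents, and the bound on that insensitivity. The work is analytical, and we report no measurement or simulation.

Section 2 introduces the field and derives the free evolution, and section 3 describes the interferometer. In section 4 we calculate the phase with and without current errors. Section 5 gives the lower bound, and section 6 provides parameters for cesium and discusses the effects outside our model.

## 2. Magnetic levitation scheme and field configuration

We consider an alkali atom in the stretched state $|F=I+1/2,\,m_F=F\rangle$ with respect to a unit vector $\mathbf n$. In a field $\mathbf B=b\,\mathbf n$, this is an eigenstate of the full hyperfine and Zeeman Hamiltonian. Its energy is a constant plus $\mu b$, with $\mu\approx\mu_B$, for any magnitude and *either sign* of $b$. When $b$ passes through zero, the spin keeps its direction, and a weak-field seeker becomes a strong-field seeker.

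Our model makes three assumptions, and the word "exact" always refers to this model:

- The spin follows the local axis $\mathbf n$, as is also assumed in eq. (1).
- The fields are ideal, quasi-static multipoles.
- The atoms do not interact, and the light pulses are ideal and instantaneous.

The $z$ axis points upwards. We write the non-magnetic acceleration as $-g\,\mathbf e_z+\mathbf a$, where $g$ is the value for which the field is designed and the constant vector $\mathbf a$ is to be measured.

With $w=z+ix$, a hexapole whose zero line runs along $y$ at height $z_0(t)$ has the field

$$
B_z-iB_x=\frac{m}{2\mu}K(t)\,[w-z_0(t)]^2,\qquad B_y=0. \tag{2}
$$

The right-hand side is holomorphic in $w$, so the field has no curl and no divergence. We choose $n_z-in_x=(w-z_0)^2/|w-z_0|^2$. This axis does not depend on $K$ and stays smooth when $K$ changes sign. Then $\mu b=mK|w-z_0|^2/2$, and atoms that stay away from the zero line have the Hamiltonian

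$$
H=\frac{\mathbf p^2}{2m}+mgz-m\,\mathbf a\cdot\mathbf r+\frac m2K(t)\left[x^2+(z-z_0(t))^2\right]. \tag{3}
$$

To specify $K$ and $z_0$, we choose any smooth, positive, non-constant function $s(t)$ of period $\tau$. We place $t=0$ at its maximum and set $s(0)=1$. With $\langle\cdot\rangle$ denoting a time average, we define

$$
K=-\frac{\ddot s}{s},\qquad d=\frac{g}{\langle(\dot s/s)^2\rangle},\qquad \ddot Z=-Kd-g,\qquad z_0=Z-d. \tag{4}
$$

Integration by parts gives $\langle K\rangle=-\langle(\dot s/s)^2\rangle=-g/d$. The prescribed $\ddot Z$ thus has zero mean, and there is a unique periodic solution $Z(t)$ with $\langle Z\rangle=0$. We call $Z(t)$ the levitated orbit. The zero line follows it at the constant distance $d$.

Two dimensionless constants will appear,

$$
\kappa=\langle s^{-2}\rangle,\qquad S=\kappa\langle s\rangle .
$$

Jensen's inequality and $s\le1$ give $S\ge1/\langle s\rangle\ge1$. From $sK=-\ddot s$ and integration by parts we also have

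$$
\langle sK\rangle=0,\qquad \langle s^2K\rangle=\langle\dot s^2\rangle,\qquad \langle sKZ\rangle=-\langle s\ddot Z\rangle=g\langle s\rangle. \tag{5}
$$

**Result 1.** *For $\mathbf a=0$, the propagator over one period is, up to a global phase,*

$$
U(\tau)=\exp\left\{-\frac{i\tau}{2m\hbar}\left[\kappa p_x^2+p_y^2+\kappa\big(p_z-m\dot Z(0)\big)^2\right]\right\}. \tag{6}
$$

*The atoms are weightless free particles, with an effective mass $m/\kappa$ along $x$ and $z$.*

To show this, we set $\zeta=z-Z(t)$. By eq. (4), the Heisenberg equations of eq. (3) are

$$
\ddot x+Kx=a_x,\qquad \ddot y=a_y,\qquad \ddot\zeta+K\zeta=a_z. \tag{7}
$$

The equation $\ddot\xi+K\xi=0$ has the solutions $s$ and $s\sigma$, where $\sigma(t)=\int_0^t s^{-2}dt'$. Since $s(0)=1$ and $\dot s(0)=0$, we obtain for $\xi=x,\zeta$

$$
\xi(t)=s(t)\left[\xi(0)+\sigma(t)\,\dot\xi(0)\right]. \tag{8}
$$

Hence $\xi(\tau)=\xi(0)+\kappa\tau\dot\xi(0)$ and $\dot\xi(\tau)=\dot\xi(0)$. The operator in eq. (6) transforms positions and momenta in the same way, and this determines a unitary operator up to a phase.

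There is no conflict with eq. (1). The instantaneous curvature is large, but its effect cancels over each period.

An explicit example is $s=\exp[\epsilon(\cos\Omega t-1)]$ with $\epsilon>0$ and $\Omega=2\pi/\tau$. It gives

$$
K=\Omega^2(\epsilon\cos\Omega t-\epsilon^2\sin^2\Omega t),\qquad
Z=d\left(\epsilon\cos\Omega t+\frac{\epsilon^2}{8}\cos2\Omega t\right),\qquad
g=\tfrac12\epsilon^2\Omega^2d. \tag{9}
$$

In terms of the modified Bessel functions $I_j$, the averages are

$$
\langle s\rangle=e^{-\epsilon}I_0(\epsilon),\quad
\kappa=e^{2\epsilon}I_0(2\epsilon),\quad
\langle\dot s^2\rangle=\frac gd\,\frac{e^{-2\epsilon}I_1(2\epsilon)}{\epsilon},\quad
\langle\dot Z^2\rangle=gd\left(1+\frac{\epsilon^2}{16}\right). \tag{10}
$$

The field requires no moving parts. For two fixed heights $z_1\ne z_2$, let $c_1(t)=(z_0-z_2)/(z_1-z_2)$ and $c_2=1-c_1$. Then

$$
(w-z_0)^2=c_1(w-z_1)^2+c_2(w-z_2)^2-c_1c_2(z_1-z_2)^2. \tag{11}
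$$

Two fixed hexapole windings and one winding for a uniform vertical field therefore generate eq. (2). Their currents are proportional to $Kc_1$, $Kc_2$ and $Kc_1c_2$, so all three vanish at the zeros of $K$.

## 3. Interferometer scheme

We use the Michelson sequence of refs. [4,18], with a lattice beam of wavenumber $k_L$ along an arbitrary unit vector $\mathbf e$. The pulses occur at times $0$, $T$ and $2T$, where $T=N\tau$ for a positive integer $N$. With $\mathbf q=2k_L\mathbf e$, the two paths receive the momenta $\pm\hbar\mathbf q$, $\mp2\hbar\mathbf q$ and $\pm\hbar\mathbf q$.

Following the usual operator treatment [19], we describe the paths by

$$
U_\pm=U(2T)\,e^{\pm i\mathbf q\cdot\mathbf r(2T)}\,e^{\mp2i\mathbf q\cdot\mathbf r(T)}\,e^{\pm i\mathbf q\cdot\mathbf r(0)},
$$

where $\mathbf r(t)$ is the Heisenberg operator in the absence of pulses. We define

$$
D[\xi]=\xi(0)-2\xi(T)+\xi(2T).
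$$

For a quadratic Hamiltonian, the commutators of positions at different times are numbers. Therefore $U_\pm=U(2T)\,e^{i\chi}e^{\pm i\mathbf q\cdot D[\mathbf r]}$, where $\chi$ is quadratic in $\mathbf q$ and is the same for both paths. Each path reaches the central output port with amplitude $1/2$. For an initial motional state $\rho$, the population of this port is

$$
P_0=\tfrac12+\tfrac12\,\mathrm{Re}\,\mathrm{Tr}\!\left(\rho\,e^{4ik_L\mathbf e\cdot D[\mathbf r]}\right). \tag{12}
$$

The contrast equals one for every state if $D[\mathbf r]$ is a number rather than an operator. This fails in the static field of ref. [4], where $D[x]=4\sinh^2(\alpha T/2)\,x(T)$. The prefactor reaches $3\times10^4$ at $T=0.5$ s.

In our field, $D[z]=D[\zeta]$ because $Z$ is periodic. We need $D[\xi]$ for solutions of $\ddot\xi+K\xi=h(t)$. The variable $u=\xi/s$ satisfies $\frac{d}{dt}(s^2\dot u)=sh$, and $u=\xi$ at the three pulses. Consequently,

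$$
D[\xi]=\int_0^T[\dot u(t+T)-\dot u(t)]\,dt=\int_0^T\frac{dt}{s(t)^2}\int_t^{t+T}s(t')h(t')\,dt'. \tag{13}
$$

The initial conditions have dropped out. If $h$ has period $T$, eq. (13) becomes

$$
D[\xi]=\kappa T^2\langle sh\rangle. \tag{14}
$$

For general $h$, exchanging the integrals gives

$$
D[\xi]=\int_0^{2T}G\,h\,dt,\qquad
G(t)=s(t)\times\begin{cases}\sigma(t),&t\le T,\\ \sigma(2T)-\sigma(t),&t\ge T.\end{cases} \tag{15}
$$

The function $G$ is non-negative, and its integral is $ST^2$ by eq. (14).

## 4. Interferometric measurements

### 4.1 Measuring a uniform acceleration

**Result 2.** *For every $N$, every beam direction and every initial state, the interferometer has full contrast, $P_0=(1+\cos\Delta\Phi)/2$, and*

$$
\Delta\Phi=4k_LT^2\left[S(e_xa_x+e_za_z)+e_ya_y\right]. \tag{16}
$$

Indeed, eqs. (7) and (14) give $D[x]=Sa_xT^2$, $D[y]=a_yT^2$ and $D[z]=Sa_zT^2$. These are numbers, and eq. (16) follows from eq. (12). The vertical response is that of an interferometer in weightlessness, multiplied by $S\ge1$. A tilted beam does not open the interferometer, whereas a tilt of $0.1^\circ$ produced spatial fringes in ref. [4].

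From here on we take the beam to be vertical. We express an error $\delta D$ of $D[z]$ as an apparent acceleration $\delta a=\delta D/(ST^2)$.

### 4.2 Measuring with a common current error

Suppose that all currents are multiplied by $1+\eta$, where the gain error $\eta$ is constant during one sequence. For static levitation with a linear Zeeman shift, this causes $\delta a=\eta g$.

Let $M$ be the one-period transfer matrix of $\ddot\xi+(1+\eta)K\xi=0$. We define a real or imaginary frequency $\nu$ by $2\cos\nu\tau=\mathrm{tr}\,M$, with $\nu\to0$ for $\eta\to0$.

**Result 3.** *With a common gain error, we have exactly*

$$
D[z]=S_\eta a_zT^2-4\sin^2\!\left(\frac{\nu T}{2}\right)\left[\zeta(T)+\frac{\eta d}{1+\eta}\right], \tag{17}
$$

*where*

$$
\nu^2=\eta\,\kappa\langle\dot s^2\rangle+O(\eta^2),\qquad
S_\eta=S\,[1+O(\eta)]\,\frac{\sin^2(\nu T/2)}{(\nu T/2)^2}. \tag{18}
$$

*The remainders do not depend on $T$.*

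For the derivation, we start from the vertical equation of motion $\ddot\zeta=-(1+\eta)K\zeta-\eta Kd+a_z$. Because $d$ is constant, the shift $\tilde\zeta=\zeta+\eta d/(1+\eta)$ removes the additional force:

$$
\ddot{\tilde\zeta}+(1+\eta)K\tilde\zeta=a_z.
$$

For $a_z=0$ there is thus a levitated orbit at every gain, and it is a translated copy of $Z(t)$.

The vectors $\mathbf v_j=(\tilde\zeta,\dot{\tilde\zeta})$ at times $j\tau$ obey $\mathbf v_{j+1}=M\mathbf v_j+a_z\mathbf f$, where $M$ and $\mathbf f$ are analytic in $\eta$. Since $\det M=1$, the matrix $M+M^{-1}$ equals $\mathrm{tr}\,M$ times the identity. Hence

$$
\tilde\zeta_{j+1}+\tilde\zeta_{j-1}=2\cos(\nu\tau)\,\tilde\zeta_j+\beta a_z, \tag{19}
$$

with a number $\beta$ that is analytic in $\eta$. Equation (14) with $N=1$ gives $\beta=S\tau^2+O(\eta)$.

Subtracting the fixed point $\beta a_z/[4\sin^2(\nu\tau/2)]$ makes eq. (19) homogeneous. Every homogeneous solution satisfies $\xi_0+\xi_{2N}=2\cos(\nu T)\,\xi_N$. This yields eq. (17) with $S_\eta T^2=\beta\sin^2(\nu T/2)/\sin^2(\nu\tau/2)$, and the case $\nu=0$ follows by continuity.

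To find $\nu$, we take the homogeneous solution with $\xi(0)=1$ and $\dot\xi(0)=0$, which equals $s+O(\eta)$. It obeys $\ddot\xi+K\xi=-\eta Ks+O(\eta^2)$. For $N=1$, eqs. (5) and (14) give $D[\xi]=-\eta\kappa\tau^2\langle\dot s^2\rangle+O(\eta^2)$. Equation (19) gives $D[\xi]=(2\cos\nu\tau-2)[1+O(\eta)]$. Comparing the two expressions completes the proof of eq. (18).

For $|\nu T|\ll1$, the last term of eq. (17) corresponds at leading order to

$$
\delta a=-\eta\,\frac{\langle\dot s^2\rangle}{\langle s\rangle}\,(\zeta_c+\eta d). \tag{20}
$$

Here $\zeta_c$ is the expectation value of $\zeta(T)$, which is the offset from the orbit of the midpoint between the two paths. In comparison with static levitation, the error is reduced by a factor of order $\zeta_c/d$. On the orbit it is of order $\eta^2g$. For a Gaussian cloud of vertical rms width $\Delta$ at time $T$, eqs. (12) and (17) give the contrast

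$$
C=\exp\left[-\tfrac12\left(16k_L\Delta\sin^2(\nu T/2)\right)^2\right]. \tag{21}
$$

### 4.3 Independent currents, drifts and stray fields

The cancellation does not require a common current source. In this subsection we work to first order in the errors and consider a cloud centered on the levitated orbit in the symmetry plane $x=0$, with $\mathbf a=0$.

**Result 4.** *Constant gain errors $\eta_1,\eta_2,\eta_3$ of the three windings cause no first-order phase shift if*

$$
z_1+z_2=-d+\frac{\langle sKZ^2\rangle}{g\langle s\rangle}. \tag{22}
$$

In the plane $x=0$, all three fields are vertical, so the potential is linear in the currents and quadratic in $z$. The uniform field exerts no force there, and $\eta_3$ drops out. By eq. (11), the additional acceleration on the orbit is

$$
h=-K\left[\eta_1c_1(Z-z_1)+\eta_2c_2(Z-z_2)\right].
$$

Inserting $z_0=Z-d$ shows that both $c_1(Z-z_1)$ and $-c_2(Z-z_2)$ equal $[Z^2-(d+z_1+z_2)Z]/(z_1-z_2)$, up to additive constants. The constants do not contribute because $\langle sK\rangle=0$. Equation (5) then gives

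$$
\langle sh\rangle=-\frac{\eta_1-\eta_2}{z_1-z_2}\left[\langle sKZ^2\rangle-(d+z_1+z_2)\,g\langle s\rangle\right].
$$

This vanishes under condition (22), and eq. (14) proves the statement.

The origin of $z$ is the mean height of the orbit. For given windings, eq. (22) therefore only prescribes the height at which the orbit is programmed. For the waveform (9), the identity $\langle sKZ^2\rangle=-\langle s\,d^2(Z^2)/dt^2\rangle$ gives

$$
\frac{z_1+z_2}{d}=-1+\frac{4I_2+\frac{\epsilon}{4}(I_1+9I_3)+\frac{\epsilon^2}{4}I_4}{I_0}, \tag{23}
$$

with all Bessel functions evaluated at $\epsilon$. Away from the orbit, the first-order error is linear in the vertical offset and, by mirror symmetry, at least quadratic in $x$.

Next, we allow the common gain to drift during the sequence, so that $h=-\eta(t)Kd$. Let $G_0=T-|t-T|$. The functions $G$ and $G_0$ both vanish at $0$ and $2T$, where their slopes are $+1$ and $-1$. Both slopes jump by $-2$ at $T$. The difference $G-G_0$ is thus continuously differentiable, vanishes with its derivative at the end points, and has second derivative $-KG$. Two integrations by parts in eq. (15) give

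$$
\delta D=d\int_0^{2T}(G-G_0)\,\ddot\eta\,dt,\qquad |\delta a|\le2d\max|\ddot\eta|. \tag{24}
$$

The inequality uses $\int(G+G_0)\,dt=(S+1)T^2\le2ST^2$. A linear drift cancels, and slow noise of angular frequency $\omega$ is reduced to a fraction of at most $2\omega^2d/g$ of its quasi-static effect $\eta g$.

Fast noise is not suppressed. For $\eta=\eta_0\cos\Omega t$ and the waveform (9), eq. (14) gives $\delta a=-\eta_0\Omega^2d\,I_1(\epsilon)/I_0(\epsilon)\approx-\eta_0g/\epsilon$. The current sources must therefore be quiet near the modulation frequency and its harmonics.

Finally, additive current offsets and static stray fields can be rejected by a reversal. Once per period, at a zero of $K$, a short uniform field pulse along $y$ rotates the spin by $\pi$, and the signs of the three programmed currents are reversed. Since $\mathbf n$ lies in the $xz$ plane, this pulse maps $\mathbf n$ to $-\mathbf n$ at every position, and eq. (3) is unchanged. The first-order energy $\mu\,\mathbf n\cdot\delta\mathbf B$ of a static error field $\delta\mathbf B$ changes sign. Its acceleration on the orbit then satisfies $h(t+\tau)=-h(t)$. For even $N$ we have $\langle sh\rangle=0$, so by eq. (14) the part of the error force that is uniform across the interferometer gives no phase shift.

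## 5. Residual curvature of the force field

A gain error restores a small curvature $\nu^2$, which causes the term proportional to $\eta\zeta_c$ in eq. (20). In this section, we show that this term cannot be removed by a different periodic harmonic potential, and that our waveform nearly minimizes it.

Consider any scheme, magnetic or not, with the vertical equation of motion

$$
\ddot z=(1+\eta)[f(t)-K(t)z]-g,
$$

where $f$ and $K$ have period $\tau$. For $\eta=0$, we assume that there is a periodic orbit $Z$. We also assume that there is no net focusing, in the sense that $\ddot s+Ks=0$ has a positive periodic solution, which we normalize to $s(0)=1$. The functions $Z+\bar\zeta\,s/\langle s\rangle$ are then periodic orbits as well, with mean height $\bar\zeta$ above $Z$.

**Result 5.** *If the phase on the orbit $Z$ is insensitive to $\eta$ at first order, the first-order error on the neighboring orbits obeys*

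$$
|\delta a|\ \ge\ |\eta\,\bar\zeta|\,\frac{g^2}{\langle\dot Z^2\rangle}. \tag{25}
$$

*The constant in this bound is sharp.*

On the orbit with offset $\bar\zeta$, the gain error adds the acceleration $h=\eta\,(g+\ddot Z+\bar\zeta\,\ddot s/\langle s\rangle)$. The derivation of eq. (14) applies unchanged, and integration by parts gives

$$
\delta a=\frac{\langle sh\rangle}{\langle s\rangle}
=\eta\left[g-\frac{\langle\dot s\dot Z\rangle}{\langle s\rangle}-\bar\zeta\,\frac{\langle\dot s^2\rangle}{\langle s\rangle^2}\right]. \tag{26}
$$

Insensitivity at $\bar\zeta=0$ requires $\langle\dot s\dot Z\rangle=g\langle s\rangle$. In particular, the orbit cannot be stationary. The Cauchy-Schwarz inequality gives $\langle\dot s^2\rangle\langle\dot Z^2\rangle\ge g^2\langle s\rangle^2$, and inserting this in eq. (26) proves eq. (25).

For the waveform (9), eq. (10) shows that the ratio of the two sides of eq. (25) is

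$$
\left(1+\frac{\epsilon^2}{16}\right)\frac{I_1(2\epsilon)}{\epsilon\,I_0(\epsilon)^2}=1+\frac{\epsilon^2}{16}+O(\epsilon^4).
$$

The ratio tends to one for $\epsilon\to0$, which proves sharpness. For $\epsilon=1/4$ it is 1.004.

## 6. Long expansion times

We evaluate these expressions for cesium in the state $|4,4\rangle$ and a lattice wavelength of 1064.5 nm. We choose $\epsilon=1/4$, $\Omega=2\pi\times28$ Hz and $N=14$, so that the sequence lasts $2T=1$ s. Equations (9), (10) and (23) give

$$
d=10.1\ \text{mm},\qquad \kappa=1.75,\qquad S=1.39,\qquad z_1+z_2=-0.961\,d.
$$

The orbit spans 5.1 mm. The field on it peaks at 95 G, and the gradient at 187 G/cm. By eq. (8), each path departs from the orbit by at most $2\hbar k_L\kappa T/m=4.9$ mm and stays more than 5 mm from the zero line. The interferometer occupies a height of less than 15 mm and needs no guiding beam. A fountain of the same duration is 1.2 m high.

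Table 1 compares the scheme with static levitation. For this comparison, we treat the current reproducibility of ref. [4] as a common gain error $\eta=1.4\times10^{-6}$ that is constant during each sequence. Equations (18) and (20) then read $\nu^2=1.10\,\eta g/d$ and $\delta a=-0.79\,\eta g\,(\zeta_c/d+\eta)$.

| | Static field of ref. [4] | Modulated hexapole (calculated) |
|---|---|---|
| Duration $2T$ | 40 ms | 1 s |
| Phase per micro-g | 0.093 rad | 80 rad |
| Net curvature for $\eta=0$ | $427\ \mathrm{s^{-2}}$ | 0 |
| Net curvature with gain error | $427\ \mathrm{s^{-2}}$ | $1.5\times10^{-3}\ \mathrm{s^{-2}}$ |
| Error from $\eta$, centered cloud | $1.4\times10^{-6}g$ | $1.6\times10^{-12}g$ |
| Error from $\eta$, offset of 10 µm | $1.4\times10^{-6}g$ | $1.1\times10^{-9}g$ |

*Table 1. Response and magnitudes of the levitation-induced errors. The net curvature is $\alpha^2$ or $|\nu^2|$. The last two rows are not a complete error budget.*

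With this gain error, the expansion stays ballistic for times short compared with $1/|\nu|=26$ s, as opposed to $1/\alpha=48$ ms. By eq. (1), a static field would have to be close to 400 T to give this state an equally small total curvature. Equation (21) gives a contrast of 0.91 for $\Delta=50$ µm and 0.68 for $\Delta=100$ µm. The offset $\zeta_c$ includes the drift due to the initial velocity and to $a_z$ itself, the latter being about 1.7 µm per micro-g.

We now estimate the accuracy of the spin-following assumption. At distance $r$ from the zero line, the angle of $\mathbf n$ has a gradient of magnitude $2/r$. The resulting geometric potential is $F\hbar^2/(mr^2)$, which causes an acceleration of about $10^{-12}g$ at $r=5$ mm. For atoms within 100 µm of the symmetry plane, $\mathbf n$ rotates at a few rad/s. This is equivalent to a transverse field of about 1 µG.

Stray transverse fields $B_\perp$ matter more, because they can reorient the spin at the zeros of $K$. Majorana's formula [20] gives a survival probability of $\exp(-\pi F\gamma B_\perp^2/|\dot b|)$ per crossing, with $\gamma=2\pi\times350$ kHz/G. On the orbit, $|\dot b|=1.8\times10^4$ G/s at the crossings. For $B_\perp=0.3$ mG the loss is $1.4\times10^{-4}$ per crossing, or about 1% if the 56 crossings add incoherently.

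Several effects remain outside our analysis. The compensated acceleration scales with the separation of the windings, so a stability of $10^{-9}g$ requires a comparable relative stability of this length and of the shape of the current waveforms. Real windings have end fields and higher multipoles. Light pulses have a finite duration, during which the lattice must be chirped to follow the orbit. Vibrations, rotation and gravity gradients are also not included. Finally, the stretched state does not offer the Feshbach tuning used in ref. [4], and cesium clouds would have to be very dilute. Rubidium-87 interacts more weakly and follows the same orbit with a peak field of 62 G.

## 7. Conclusion

In conclusion, we constructed a magnetic levitation field whose propagator over one period is exactly that of a free particle. It avoids the curvature bound for static fields and closes a Michelson interferometer after any whole number of periods between the pulses. On the levitated orbit, gain errors of each winding, linear drifts of the common gain and, with a reversal, static error forces cancel at first order. The remaining sensitivity to a common gain error is within 0.4% of the smallest value that periodic harmonic levitation without net focusing permits at the same rms orbital velocity.

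Within our model, the curvature that limited the experiment of ref. [4] is removed, and the error from slow current fluctuations drops from the micro-g to the nano-g level for clouds within about 10 µm of the orbit. Whether an instrument can reach that precision depends on the technical effects listed in section 6 and has to be established experimentally.
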